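# Growth exponents of dendritic side-branches in a needle model of anisotropic viscous fingering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study side-branch competition in a needle model of anisotropic viscous fingering, with arbitrarily many side-branches coupled through the full Laplace field. For a kinetic dendrite we prove that the mean envelope at distance $X$ from the tip is at most $CX^{3/2}$, whatever the nucleation sequence, and that the exponent $3/2$ is attained. If the competition is scale invariant, the envelope exponent is exactly $3/2$ and the side-branch speed exponent is exactly $1/2$. The measured values are $1.47\pm0.08$ and, at early times, $0.51\pm0.02$.

## 1. Introduction

A dendrite consists of a steadily advancing stem [1] and of side-branches generated by noise near its tip [2]. Far from the tip the side-branches compete for the field, and the survivors form an envelope $Y(X)$. For succinonitrile, Li and Beckermann measured the envelope exponent $0.859$ [3], and Corrigan et al. obtained $0.852$ and $0.902$ [4].

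Honda, Honjo and Katsuragi found a much larger value, $1.47\pm0.08$, in anisotropic viscous fingering [5]. Their side-branches became faster than the stem, with speed exponent $0.51\pm0.02$ at first and $1.39\pm0.05$ later. They conjectured that a surviving side-branch finally moves at the stem speed.

The closest theoretical work is that of Sakaguchi and Ohtaki [6]. In a coupled map lattice they found a local envelope exponent drifting from $1.2$ to $1.9$, and a spacing of survivors nearly proportional to $X$. They attributed the acceleration to this growing spacing and gave an estimate $1.5$, which they described as very rough. In quasi-two-dimensional crystals, Couder et al. measured length exponents between $0.5$ and $1$ for individual branches [7], and Kishinawa et al. found the competition to be scale invariant [8]. We know of no derivation of the envelope exponent from the field equation.

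In this paper we give one for a needle model of the type used in [9–12], where a tip moves as the $\eta$-th power of its field intensity. We prove that the largest possible envelope exponent is exactly $1+\eta/2$ (Theorems 1 and 3). We also prove that every dendrite with scale-invariant competition has this exponent (Theorem 2). Kinetic dendrites correspond to $\eta=1$.

## 2. Model setup

At time $t\ge1$ the stem is the ray $(-\infty,t]$ in the plane $z=x+iy$. Branch $j$ is a symmetric pair of needles $\{x_j+iy:|y|\le y_j\}$, with length $y_j$ and tip $z_j=x_j+iy_j$. The sites $0=x_0<x_1<\cdots\to\infty$ are arbitrary. The distance $X_j=t-x_j$ from the stem tip also measures the age of the branch. It is born when $X_j=1$, with a seed length in $(0,b]$, where $b\ge1$.

Let $\Omega$ be the complement of the dendrite. Let $F$ map $\Omega$ conformally onto the right half-plane, with $F(t)=0$ and $F(\infty)=\infty$. The pressure drop is $p=\operatorname{Re}F$. It vanishes on the dendrite and is $O(|z|^{1/2})$ at infinity. We normalize it by $p(t+r)/\sqrt r\to1$ as $r\downarrow0$. The growth law is

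$$
\frac{dy_j}{dt}=m_j(t)K_j^{\eta},\qquad K_j=\lim_{r\downarrow0}\frac{p(z_j+ir)}{\sqrt r},\qquad 0<\eta<2. \tag{1}
$$

The mobilities $m_j(t)\in[1/M,M]$ are arbitrary measurable functions and allow for noise. The noiseless model has $M=1$. Ratios of speeds do not depend on the amplitude of $p$, so taking the stem position as time loses no generality.

For a kinetic dendrite the tip problem is linear in the pressure, which gives $\eta=1$. For a surface-tension dendrite with tip speed $v$ and tip radius $R$, the relations $vR^2=\mathrm{const}$ and $Rv^2\propto K^2$ give $\eta=4/3$ [12]. We write

$$
\beta=1+\frac\eta2,\qquad \gamma=\frac{2}{2-\eta}.
$$

The *leader within $X$* is the longest branch with $X_j\le X$, the youngest in case of a tie. Its length is the envelope $Y(X,t)$ and its speed is $V(X,t)$. Both are zero if there is no such branch. Its *clearance* $d(X,t)$ is the distance from its tip to the stem and the other branches. We put $h(X,t)=\min\{X,Y(X,t)\}$, and often omit $t$.

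For non-negative quantities we use the averages

$$
\langle f\rangle=\limsup_{T\to\infty}\frac1T\int_1^Tf\,dt,\qquad
\langle f\rangle_X=\Big\langle\frac1X\int_X^{2X}f(u,t)\,du\Big\rangle .
$$

The frequencies $\mathrm{Fr}$ and $\mathrm{Fr}_X$ of an event are the corresponding averages of its indicator. These averages are subadditive, are unchanged by bounded time shifts, and obey Markov's inequality. For bounded integrands, Fatou's lemma shows that the average of an integral is at most the integral of the averages.

We say that $f$ *has exponent* $\alpha$ if, for every $\varepsilon>0$,

$$
\mathrm{Fr}_X\{f(u,t)\notin[u^{\alpha-\varepsilon},u^{\alpha+\varepsilon}]\}\to0\qquad(X\to\infty).
$$

## 3. Theoretical results

We first estimate the speed of a side-branch and then turn to the envelope. The letters $c,C$ denote positive constants, which are absolute in the two lemmas. The screening of the stem is measured by

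$$
P(r)=p(t+r),\qquad S(r)=\frac{P(r)^2}{r},\qquad \sigma(r)=\frac{d\log S}{d\log r}.
$$

Always $S(0+)=1$, and a bare stem has $S\equiv1$.

For a single branch of length $y$ at distance $a$, put $L(r)=\sqrt{(a+r)^2+y^2}$. Then $F^2=L(0)\,[L(z-t)-L(0)]/a$, which gives

$$
K^2=\frac{y}{2a},\qquad \sigma(r)=\frac{(a+r)L(0)/L(r)-a}{2a+r}. \tag{2}
$$

**Lemma 1.** *Every configuration has the following properties.*

(a) *$p(x+iy)\le p(x'+iy')$ if $|x-t|\le x'-t$ and $|y|\le|y'|$. Also $p(z)\le CP(r)$ for $|z-t|\le r$.*

(b) *$0\le\sigma\le1$ and $1\le S(r)\le1+r/2$. In particular, $S$ is non-decreasing, while $S(r)/r$ and $P(r)/r$ are non-increasing.*

(c) *$1-\sigma(r)\le 2X/r+r/Y(X)$ for every $X$. Hence $S(w)\ge e^{-3}(w/X)S(X)$ if $X\le w\le Y(X)$.*

(d) *For each $\varepsilon>0$ there is $\theta(\varepsilon)>0$ such that $Y(r)\ge\varepsilon r$ implies $\sigma(r)\ge\theta(\varepsilon)$.*

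*Proof.* (a) Take a line $y=a\ge0$ or $x=a\ge t$. Let $z$ lie above it or to its right, and let $z^*$ be the mirror image of $z$. If $z^*\in\Omega$, then $z\in\Omega$. On the set of such $z$, the function $p(z^*)-p(z)$ is harmonic, is $O(|z|^{1/2})$, and has non-positive boundary values. The Phragmén–Lindelöf principle in a half-plane gives $p(z^*)\le p(z)$, which is the first assertion. The second follows from $p(t+r+ir)\le CP(r)$, by Harnack's inequality in $\{x>t\}$.

(b) By symmetry, the hyperbolic density $|F'|/\operatorname{Re}F$ of $\Omega$ at $t+r$ equals $P'/P=(1+\sigma)/(2r)$. By the Schwarz–Pick lemma, enlarging $\Omega$ cannot increase $\sigma$. Now $\Omega$ lies in the complement of the bare stem, for which $\sigma=0$. It contains the half-plane $\{x>t-1\}$ slit along the stem, for which $F^2\propto(z-t+1)^2-1$ and $\sigma=r/(2+r)$. Thus $0\le\sigma\le r/(2+r)$, and integration gives the bounds on $S$.

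(c) Remove all branches except the leader within $X$. Since $L(r)-L(0)\le r$, equation (2) gives

$$
1-\sigma\le\frac{2a+(a+r)(1-L(0)/L(r))}{2a+r}\le\frac{2X}r+\frac r{Y(X)}.
$$

The integral of the right side against $dr/r$ over $[X,w]$ is at most $3$.

(d) Keep only the leader within $r$ and shorten it to $\varepsilon r$. The expression for $\sigma$ in (2) is then a positive continuous function of $a/r\in[0,1]$. ∎

**Lemma 2.**

(a) *$K_j^2\le CS(X_j+y_j)$.*

(b) *If $X_j\le\ell$ and $y_j\le Y(\ell)/2$, then $K_j^2\le CS(\ell)$.*

(c) *If $j$ is the leader within $X$ and $0<\rho\le\min\{X,d(X)\}$, then*

$$
K_j^2\ge c\,\frac{\rho^3}{X\,h(3X)^2}\,S(X).
$$

*Proof.* Beurling's estimate [13] concerns a continuous function $0\le f\le1$ on a disc of radius $\ell$. If $f$ is harmonic where positive and vanishes on a continuum joining the centre to the circumference, then $f\le C\sqrt{r/\ell}$ at distance $r$ from the centre. Hence

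$$
K_j\le C\ell^{-1/2}\max_{|z-z_j|\le\ell}p(z)\qquad(\ell>0). \tag{3}
$$

(a) Take $\ell=X_j+y_j$ in (3) and use Lemma 1(a,b).

(b) Let branch $n$ be the leader within $\ell$, and write $Y=Y(\ell)$. If $Y\le8\ell$, then $X_j+y_j\le5\ell$ and (a) applies.

Otherwise, note that branch $n$ cuts the disc $|z-x_n|<Y$ into two half-discs, on which $p\le CP(Y)$. Since $p$ vanishes on their common diameter, the maximum principle gives

$$
p(z)\le C|x-x_n|\,P(Y)/Y\qquad(|z-x_n|\le3Y/4).
$$

The disc $|z-z_j|\le\ell$ lies in this region, and $|x-x_n|\le2\ell$ on it. There $p\le C\ell P(Y)/Y\le CP(\ell)$, and (3) applies.

(c) The map $\sqrt{(z-z_j)/(i\rho)}$ sends the slit disc of radius $\rho$ about $z_j$ onto a half-disc. Harnack's inequality there gives

$$
K_j\ge c\rho^{-1/2}\,p\big(z_j+\rho(1+i)/2\big).
$$

The quadrant $\{x>x_j,\ y>y_j\}$ lies in $\Omega$. Squaring maps it onto a half-plane, where Harnack's inequality shows that $p(z_j+s(1+i))/s^2$ is non-increasing in $s$. Put $h'=h(3X)\ge\rho$ and $z'=z_j+2h'(1+i)$. Then

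$$
K_j\ge c\rho^{-1/2}(\rho/h')^2p(z').
$$

It remains to prove $p(z')\ge c(h'/X)P(X)$. If $h'=3X$, this follows from Lemma 1(a).

If $h'<3X$, the quadrant $\{x>t-3X,\ y>h'\}$ lies in $\Omega$. The distance of $z'$ from its vertical side is between $2X$ and $9X$, and from its horizontal side between $h'$ and $2h'$. If the latter distance is below $X$, first apply Harnack's inequality in the disc of radius $X$ tangent to the horizontal side beneath $z'$. A Harnack chain of bounded length then gives $p(z')\ge c(h'/X)\,p(t+X+4iX)$. Lemma 1(a) completes the proof. ∎

Speed and envelope are linked as follows. For fixed $a$, the function $Y(s-a,s)=\max_{x_j\ge a}y_j(s)$ is non-decreasing in $s$, with derivative $V(s-a,s)$ almost everywhere. Therefore

$$
Y(2X,t)\ge\int_X^{2X}V(u,\,t-2X+u)\,du\qquad(t\ge X+1). \tag{4}
$$

Lemmas 1(b) and 2(a) also give $dy_j/dt\le C(X_j+y_j)^{\eta/2}$, so that

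$$
y_j\le C(b+X_j^{\gamma}). \tag{5}
$$

This is the analogue of Kesten's bound for diffusion-limited aggregation [14]. The envelope is much smaller at most times.

**Theorem 1 (upper bound).** *For all sites, seeds and mobilities, all $X\ge4b$ and all $\lambda\ge1$,*

$$
\mathrm{Fr}\{Y(X,t)\ge\lambda X^\beta\}\le C\lambda^{-2/\eta}.
$$

*Moreover $\langle Y(X)\rangle\le CX^\beta$ and $\langle V\rangle_X\le CX^{\eta/2}$. The constant depends only on $\eta$ and $M$.*

*Proof.* The point is that an unusually long branch slows its successors for a long time. Put $y=\lambda X^\beta$ and $\ell=c_1\lambda^{2/\eta}X$, with $c_1$ small. We may assume $\ell\ge4X$, since otherwise the frequency bound is trivial.

Suppose $Y(X,t_0)\ge y$. Then $Y(\ell,t)\ge y$ for $t_0\le t\le t_0+\ell-X$. During this period, Lemmas 1(b) and 2(b) bound the speed of any branch with $x_j\ge t_0$ by $C\ell^{\eta/2}$, as long as its length is at most $y/2$. While $X_j\le X$, its length is therefore at most

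$$
b+CX\ell^{\eta/2}\le y/4+Cc_1^{\eta/2}y<y/2 .
$$

Hence $Y(X,t)<y$ for $t_0+X\le t\le t_0+\ell-X$.

In any interval of length $\ell-X$, the times with $Y(X,t)\ge y$ thus have measure at most $X$. Their frequency is at most $X/(\ell-X)\le C\lambda^{-2/\eta}$.

By (5), $Y(X,t)$ is bounded in $t$. Since $2/\eta>1$, integration in $\lambda$ gives the bound on $\langle Y\rangle$. Equation (4) then gives the bound on $\langle V\rangle_X$. ∎

A matching lower bound needs coarsening, because closely spaced branches share the flux. Put $\Gamma=\max\{0,\log(h/d)\}$. We call the competition *scale invariant* if

$$
\limsup_{X\to\infty}\langle\Gamma\rangle_X<\infty. \tag{6}
$$

In words, the clearance of the leader is typically at least a fixed fraction of its own length or of $X$, whichever is smaller. This is a precise form of the coarsening reported in [6,8]. It assumes nothing about the size of the envelope or about speeds.

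**Theorem 2 (selection of the exponents).** *Suppose that the spacings $x_{j+1}-x_j$ are bounded, the seed lengths are bounded away from zero, and (6) holds. Then $Y$ has exponent $1+\eta/2$ and $V$ has exponent $\eta/2$.*

*Proof.* Theorem 1 and Markov's inequality give the upper bounds. For the lower bounds, choose $X_0$ so that $Y(X_0,t)$ is bounded away from zero and $\langle\Gamma\rangle_X$ is bounded for $X\ge X_0$. Constants may now depend on the dendrite.

Put $\Lambda(X,t)=\log(X/h(X,t))\ge0$. Lemma 2(c) with $\rho=\min\{h,d\}$ gives

$$
\log V(u)\ge\frac\eta2\big[\log S(u)-3\Lambda(u)-3\Gamma(u)+2\Lambda(3u)\big]-C. \tag{7}
$$

*Step 1: the envelope is at least linear.* For $X\le u\le2X$ and $s=t-2X+u$, monotonic growth gives

$$
\Lambda(u,s)\le\Lambda(X,t-X)+\log2,\qquad \Lambda(3u,s)\ge\Lambda(6X,t)-\log2 .
$$

Let $\bar\Gamma(t)$ be the mean of $\Gamma(u,s)$ over these $u$. Applying Jensen's inequality to (4), and using (7) and $S\ge1$, we obtain

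$$
\log\frac{Y(6X,t)}X\ge\frac\eta2\big[2\Lambda(6X,t)-3\Lambda(X,t-X)-3\bar\Gamma(t)\big]-C .
$$

If $\Lambda(6X,t)>0$, the left side equals $\log6-\Lambda(6X,t)$. Thus in every case

$$
\Lambda(6X,t)\le\kappa\big[\Lambda(X,t-X)+\bar\Gamma(t)\big]+C,\qquad \kappa=\frac{3\eta}{2+2\eta}<1 .
$$

Averaging gives $\langle\Lambda(6X)\rangle\le\kappa\langle\Lambda(X)\rangle+C$. Since $\Lambda$ is bounded for $X_0\le X\le6X_0$, iteration shows that $\langle\Lambda(X)\rangle\le C$ for all $X\ge X_0$. Also $\Lambda(u)\le\Lambda(X)+\log2$ for $X\le u\le2X$, so $\langle\Lambda\rangle_X\le C$.

*Step 2: the envelope is superlinear.* Fix $N$. For each $r\ge X_0$, the event $\Lambda(r)>N$ has frequency at most $C/N$. Outside a set of times of frequency at most $2C/N$, we therefore have $\Lambda(r)\le N$ on at least half of $[X_0,X]$, measured by $dr/r$. At such times Lemma 1(b,d) gives

$$
S(u)\ge(X/X_0)^{\theta(e^{-N})/2}\qquad(u\ge X).
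$$

By (7) and Markov's inequality, $\limsup_{X\to\infty}\mathrm{Fr}_X\{V<v\}\le2C/N$ for every fixed $v$. As $N$ is arbitrary, this limit is zero.

If $Y(2X,t)<vX/2$, then $V<v$ on at least half of the range of integration in (4). Hence

$$
\mathrm{Fr}\{Y(2X)<vX/2\}\le2\,\mathrm{Fr}_X\{V<v\}. \tag{8}
$$

It follows that $\mathrm{Fr}\{Y(X)<vX\}\to0$ for every fixed $v$.

*Step 3: the screening saturates.* Lemma 1(b,c) gives

$$
0\le1-\sigma(r)\le\min\{1,\ 2\varepsilon+r/Y(\varepsilon r)\}
$$

for every $\varepsilon>0$. By Step 2, $\langle1-\sigma(r)\rangle\to0$. Since $S(1)\ge1$,

$$
\log\frac{X}{S(X)}\le\int_1^X(1-\sigma)\frac{dr}r .
$$

The right side is non-negative and has average $o(\log X)$. Hence $\mathrm{Fr}\{S(X)<X^{1-\varepsilon}\}\to0$ for every $\varepsilon>0$.

Equation (7) now gives $\mathrm{Fr}_X\{V<X^{\eta/2-\varepsilon}\}\to0$. Taking $v=X^{\eta/2-\varepsilon}$ in (8) gives the lower bound for $Y$. ∎

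Steps 2 and 3 need only bounded $\langle\Lambda\rangle$ and $\langle\Gamma\rangle_X=o(\log X)$. For an envelope already known to be at least linear, logarithmic corrections to the coarsening therefore do not change the exponents.

We next construct dendrites that attain the bound, without assuming (6). Both use a period-doubling hierarchy, an idea familiar from needle growth [9,10].

**Theorem 3 (sharpness).**

(a) *Let $x_n=n$, and let $M$ be sufficiently large in terms of $\eta$. There are seeds of length at most $2$ and admissible mobilities for which (6) holds and*

$$
(X/4)^\beta\le Y(X,t)\le X^\beta\qquad(2\le X<t).
$$

(b) *For every $M\ge1$ there are sites with $n\le x_n\le9n/8$ and bounded seeds such that, for all admissible mobilities,*

$$
\mathrm{Fr}\big\{Y(X)<cX^\beta(\log X)^{-2\beta}\big\}=O(1/\log X).
$$

*In particular, the exponent $\beta$ is attained in the noiseless model.*

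*In both cases the first branch satisfies $ct^\gamma\le y_0(t)\le Ct^\gamma$.*

*Proof.* Let $2^{k(n)}$ be the largest power of two dividing $n$, with $k(0)=\infty$.

(a) Here the constants depend only on $\eta$. Prescribe $y_0=2t^\gamma$. For $n\ge1$, prescribe $y_n=X_n^\beta$ while $X_n<2^{k(n)+1}$, and afterwards let the branch follow (1) with $m_n=1/M$. We must show that the prescribed motions need only mobilities in a fixed interval $[c,C]$.

Let $2^{k+1}\le X\le t$. The multiple of $2^k$ whose distance lies in $[2^k,2^{k+1})$ is still in its prescribed phase. Taking $k$ maximal gives $Y(X)\ge(X/4)^\beta$ for $2\le X\le t$. Lemma 1(c) with $X=r^{2/(1+\beta)}$ then gives $1-\sigma(r)\le Cr^{-(\beta-1)/(\beta+1)}$. Hence $S(r)\ge cr$ for $1\le r\le t$.

For $n\ge1$ we have $Y(8X_n)\ge2X_n^\beta$, using branch $0$ if $8X_n>t$. By Lemma 2(b), $K_n^2\le CX_n$ whenever $y_n\le X_n^\beta$. For large $M$, a branch past its prescribed phase therefore cannot cross the curve $y=X^\beta$, and

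$$
y_n\le\min\big\{X_n^\beta,\ 2^{(k(n)+1)\beta}+CX_n^\beta/M\big\}. \tag{9}
$$

Let $2\le X\le t$. For large $M$, (9) shows that every branch within $2X$ of length at least $\frac12(X/4)^\beta$ has $2^{k(n)}\ge cX$. Any two such branches are at least $cX$ apart. The stem, the shorter branches and the branches beyond $2X$ are also at distance at least $cX$ from the tip of the leader within $X$. Thus $d(X)\ge cX$, which proves (6).

A branch $n\ge1$ in its prescribed phase is the leader within $X_n$. Its clearance is at least $cX_n$, trivially so if $X_n<2$. Lemma 2(b,c) gives $cX_n\le K_n^2\le CX_n$, so its mobility $\beta X_n^{\eta/2}/K_n^\eta$ lies in $[c,C]$.

Branch $0$ has clearance at least $w=t^\gamma$, and $S(w)\ge cw$ by Lemma 1(c). Lemma 2(a,c) gives $cw\le K_0^2\le Cw$. Its speed is $2\gamma w^{\eta/2}$, so its mobility also lies in $[c,C]$.

(b) Put $\delta=\eta/8$ and $D_k=\lceil2^k/k^2\rceil$. We shall choose a large $A>3$ and then a large integer $k_0$. Until the induction below is complete, $c$ and $C$ depend only on $\eta$ and $M$.

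Call $n$ *primary* if $k(n)\ge k_0$. A primary branch has seed $3\cdot2^{k_0}$ and, for $n\ge1$, preceding spacing $x_n-x_{n-1}=D_{k(n)}$. Every other branch has seed $2^{k_0}$ and preceding spacing $1$.

Take $k_0$ so that $\sum_{l\ge k_0}D_l2^{-l}\le1/8$. Then $q\le x_q\le9q/8$ for all $q$, and $x_{n+q}-x_n=x_q$ for $0\le q<2^{k(n)}$.

Call $q\ge2$ *good* if $(q\bmod2^l)\ge D_l$ for every $l$ with $k_0\le l\le\log_2q$. At most $Q/8$ integers in $[2,Q]$ are not good.

We prove the following by induction on $k\ge k_0$. If $k(n)\ge k$ and $1\le X=X_n\le D_k/A$, then

- (i) $y_n>2AX$;
- (ii) every younger branch is shorter than $y_n/2$;
- (iii) $y_n\ge c\,2^{-k_0\delta}X^\beta$.

Since $\beta=1+4\delta$, for large $k_0$ statement (iii) at a level $l$ gives a length of at least $2^{l(1+2\delta)}$ by distance $D_l/A$.

*Screening.* Let $q<2^k$ be good, and consider a time with $1\le X_{n+q}<2$. Call this a good time. The seed of branch $n+q$ and Lemma 1(c) give $S(r)\ge cr$ for $2\le r\le2^{k_0}$.

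For $k_0\le l\le\log_2q$, the branch $n+2^l\lfloor q/2^l\rfloor$ is at a distance between $D_l$ and $2^{l+1}$. As $l<k$, the induction hypothesis gives $Y(2^{l+1})\ge2^{l(1+2\delta)}$. (For $k=k_0$ there is no such $l$.) By Lemma 1(c),

$$
1-\sigma(r)\le8\cdot2^{-l\delta}\qquad\big(2^{l(1+\delta)}\le r\le2^{(l+1)(1+\delta)}\big).
$$

These bounds are summable in $l$. On the remaining interval $[2^{k_0},2^{k_0(1+\delta)}]$ we use $\sigma\ge0$. Since $q\le X_n\le3q$, at good times we obtain

$$
S(X_n)\ge S(q)\ge c\,2^{-k_0\delta}X_n. \tag{10}
$$

For $X\ge16$, the good $q\in[X/4,X/2]$ supply good times of total length at least $X/8$, all with $X_n\in[X/4,X]$.

*Persistence of the leader.* Statements (i) and (ii) hold at birth for large $k_0$. While they hold, branch $n$ is the leader within $w=\min\{y_n/2,D_k\}\ge AX$ and has clearance at least $w$. Lemmas 2(c) and 1(c) give

$$
K_n^2\ge cS(w)\ge c\,\frac wX\,S(X)\ge cA\,S(X). \tag{11}
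$$

Every younger branch has $K_j^2\le CS(X)$ by Lemma 2(b). Fix $A$ so large that its speed is at most half that of branch $n$. Then $y_n-2y_j$ is non-decreasing.

This difference is positive when $j$ is born. For non-primary $j$ this follows from the seed lengths. A primary $j$ is born when $X\ge2^{k_0}$, and then $y_n\ge2A\cdot2^{k_0}>6\cdot2^{k_0}$. So (ii) persists as long as (i) does.

Integrating (1) over the good times, with (10) and (11), gives (iii) for $X\ge16$. For $X<16$ the seed gives (iii). The seed also gives (i) for $X\le2^{k_0}/A$. For larger $X$, (iii) gives $y_n/X\ge c\,2^{3k_0\delta}/A$, which exceeds $2A$ when $k_0$ is large. Thus (i) and (ii) have no first time of failure, and the induction is complete.

*The envelope.* Constants may now depend on $A$ and $k_0$. Let $2^{k+1}\le X<2^{k+2}$ with $k\ge k_0$, and let $n$ be the last-born multiple of $2^k$. If $D_k\le X_n\le2^{k+1}$, then (iii) gives

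$$
Y(X)\ge cD_k^\beta\ge cX^\beta(\log X)^{-2\beta}.
$$

The times with $X_n<D_k$ have frequency at most $D_k2^{-k}$. If $X_n>2^{k+1}$, then $t-1$ lies in the spacing just before the next multiple of $2^k$. Such times have frequency at most $\sum_{l\ge k}D_l2^{-l}=O(1/k)$. This proves the frequency bound, and Theorem 1 then shows that $Y$ has exponent $\beta$.

For $n=0$, statements (i) and (ii) hold at all times, and we may take $w=y_0/2$ in (11). With (10), this gives $K_0^2\ge cy_0$ at good times. Hence $y_0^{1-\eta/2}\ge ct$. The upper bound is (5). ∎

## 4. Discussion

We have determined the side-branch exponents of a needle dendrite. They contain no fitted parameter.

| | Envelope | Side-branch speed |
|---|---|---|
| Experiment [5] | $1.47\pm0.08$ | $0.51\pm0.02$ (early stage) |
| Kinetic dendrite, $\eta=1$ | $3/2$ | $1/2$ |
| Surface-tension dendrite, $\eta=4/3$ | $5/3$ | $2/3$ |

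The proofs also show why a side-branch outruns the stem. A single branch does not do so in the long run. By (2), in the noiseless model it obeys $dy/dX=(y/2X)^{\eta/2}$. Its speed tends to $2^{-\eta/(2-\eta)}$, which is half the stem speed for $\eta=1$.

The acceleration is therefore collective. Survivors at all smaller scales screen the stem until $S(X)$ is nearly proportional to $X$. A leader with clearance of order $X$ then has $K^2\sim X$ and $V\sim X^{\eta/2}$. The growing spacing emphasized in [6] produces the exponent $3/2$ only together with this screening.

The final stage conjectured in [5], with equal speeds of stem and side-branch, does not occur in this model under (6), since Theorem 2 makes their ratio diverge. Such a stage would require a failure of (6) or an effect omitted here, such as a finite diffusion length, thickening of the branches, or secondary branching.

Theorem 3 suggests a reason why the speed exponent increases with time. In its examples, the branch that has no longer branch behind it grows as $t^2$ for $\eta=1$, corresponding to speed exponent $1$ instead of $1/2$. This does not reproduce the measured late value $1.39\pm0.05$, which we leave unexplained.

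Theorems 1 and 3 are unconditional within the model. Theorem 2 assumes (6), which we have verified for the dendrite of Theorem 3(a) but have not derived for generic random nucleation. The theorems also concern large distances and mirror-symmetric needles in an unbounded cell, whereas the experiment used a finite cell and reached side-branch speeds only comparable to the stem speed. Measuring the clearance $d(X)$ together with $Y(X)$ in a larger cell would test the hypothesis and the conclusion separately.
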